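\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title[A short proof of uniqueness for the collision kernel]{A short proof of uniqueness for the collision kernel in the nonlinear Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the collision kernel of the stationary Boltzmann equation from boundary measurements in dimensions $n\geq 2$. Lai, Uhlmann and Yang showed that two pointwise ordered kernels with the same measurements are equal. We give a self-contained proof of their theorem in about one page. The idea is to send in a single small profile that vanishes at the observed velocity, so that the leading part of the signal is the gain term alone. The same identity yields a reconstruction formula and describes what the measurements determine when the kernels are not ordered.
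\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation.}
In a dilute gas, the law of binary collisions is encoded in a kernel $B(v,u,\omega)$. Two particles with velocities $v,u\in\R^n$ that collide along the direction $\omega\in\Sph$ leave with velocities
\begin{equation}\label{velocities}
v'=v+[(u-v)\cdot\omega]\omega,\qquad u'=u-[(u-v)\cdot\omega]\omega .
\end{equation}
The effect of collisions on a distribution of particles is described by the bilinear operator
\begin{equation}\label{def Q}
Q(F,G)(x,v)=\int_{\R^n}\int_{\Sph}B(v,u,\omega)\big[F(x,u')G(x,v')-F(x,u)G(x,v)\big]\,d\omega\,du ,
\end{equation}
whose two parts are called the gain term and the loss term; see \cite{Villani} for background. It is natural to ask whether $B$ can be found by observing the gas from outside.

\subsection{Inverse Problem.}
Throughout, $n\geq2$ and $\Omega\subset\R^n$ is a bounded smooth domain, not necessarily convex, with outer unit normal $\nu$. Put $\Gamma_\pm=\{(x,v)\in\p\Omega\times\R^n:\pm\nu(x)\cdot v>0\}$. For small $g$, the problem
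\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
v\cdot\nabla_xF=Q(F,F)&\hbox{in }\Omega\times\R^n,\\
F=g&\hbox{on }\Gamma_-
\end{array}\right.
\end{equation}
has a unique small solution, and the measurement is $\A(g)=F|_{\Gamma_+}$. The inverse problem is to determine $B$ from $\A$.

Lai, Uhlmann and Yang \cite{LUY} proved uniqueness under a monotonicity condition. Their proof uses the higher-order linearization method of \cite{KLU}. They take data $\eps_1g_1+\eps_2g_2$, prove the convergence of first and mixed second difference quotients, and pass to the boundary by a trace lemma. The result is an integral of $B$ against a sum of four products. For an exponential test function this sum factors, and its sign can be read off.

Later work treats other models. Li and Ouyang \cite{LO} linearize the time-dependent equation at a Maxwellian and recover a symmetrization of a hard potential kernel. Lai and Yan \cite{LY} prove stability for a time-dependent factor of the kernel, by a two-parameter expansion with a cubic remainder. Lin and Liu \cite{LL} recover a reactive kernel from the flux of a species that is not injected.

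The proof given here uses one parameter and one test function $\phi\geq 0$, which vanishes only at the observed velocity $v$. The freely transported part of the signal and the leading loss term both contain the factor $\phi(v)$, so they disappear. What remains is the integral of $B$ against $\phi(u')\phi(v')$, a weight that is visibly nonnegative. No mixed difference quotient, separate trace lemma or factorization is needed.

The ingredients have precedents. The contraction argument and the use of data independent of $x$ follow \cite{LUY}, and Lemma~\ref{lemma:wellposed} is a one-parameter form of the expansion in \cite[Proposition 3.1]{LY}. Observing a velocity that was not injected is a standard device in linear transport \cite{CS}. It is used with Dirac masses in \cite[Section 4]{LUY}, where it also removes the loss term, and \cite{LL} does the analogous thing with a species. Our observation is that a continuous profile with a single zero has the same effect while testing almost every collision at once.

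\subsection{Main Results.}
Let $X=(\Omega\times\R^n)\cup\Gamma_+$. For $(x,v)\in X$ with $v\neq0$, the backward exit time is
\[
\tau(x,v)=\inf\{s>0:\ x-sv\notin\Omega\}\in(0,\infty).
\]
We call a kernel $B\in C(\R^n\times\R^n\times\Sph)$ \emph{admissible} if, for some $M>0$,
\begin{equation}\label{admissible}
\tau(x,v)\int_{\R^n}\int_{\Sph}|B(v,u,\omega)|\,d\omega\,du\leq M\qquad\hbox{for all }(x,v)\in X,\ v\neq0 .
\end{equation}
No sign or symmetry is required of $B$. We only use inflows $g=g(v)$ that are bounded, continuous and independent of the boundary point. Two kernels \emph{have the same measurements} if their boundary maps agree on all such $g$ of sufficiently small supremum norm.

\begin{theorem}[Monotonicity uniqueness]\label{main thm}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded smooth domain, and let $B_1,B_2$ be admissible kernels with the same measurements. If $B_1\geq B_2$, then $B_1=B_2$ on $\R^n\times\R^n\times\Sph$.
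\end{theorem}

This contains \cite[Theorem 1.1]{LUY}. There the boundary maps are assumed to agree on all small $g\in C(\Gamma_-)$, and \eqref{admissible} is imposed with the time $\sup\{s\geq0:x-sv\in\Omega\}$, which is at least $\tau(x,v)$.

Our method also shows what is determined without monotonicity. Write $\hat y=y/|y|$, and define a set $\Sigma$ and a measure $\mu$ on it by
\[
\Sigma=\{(y,z)\in(\R^n\setminus\{0\})^2:\ y\cdot z=0\},\qquad
\int_\Sigma f\,d\mu=\int_{\R^n}\frac1{|y|}\int_{y^\perp}f(y,z)\,dz\,dy ,
\]
where $dz$ is Lebesgue measure on the hyperplane $y^\perp$. For $v\in\R^n$ and $(y,z)\in\Sigma$, the \emph{symmetrized kernel} is
\begin{equation}\label{def K}
K_B(v,y,z)=\sum_{\pm}\Big(|y|^{2-n}B(v,v+y+z,\pm\hat y)+|z|^{2-n}B(v,v+y+z,\pm\hat z)\Big).
\end{equation}

\begin{theorem}[Reconstruction formula]\label{thm:formula}
Let $B$ be admissible, $(x,v)\in\Gamma_+$ and $(p,q)\in\Sigma$. For small $\delta>0$ set
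\begin{gather*}
\phi_\delta(w)=(\delta-|w-v-p|)_++(\delta-|w-v-q|)_+,\\
m_\delta=\int_\Sigma\phi_\delta(v+y)\phi_\delta(v+z)\,d\mu(y,z).
\end{gather*}
Then
\begin{equation}\label{formula}
K_B(v,p,q)=\lim_{\delta\downarrow0}\,\lim_{\eps\downarrow0}\ \frac{2\,\A(\eps\phi_\delta)(x,v)}{\eps^2\,\tau(x,v)\,m_\delta}.
\end{equation}
Moreover, two admissible kernels have the same measurements if and only if $K_{B_1}=K_{B_2}$.
\end{theorem}

\begin{corollary}[Kernels independent of $\omega$]\label{coro}
Two admissible kernels that do not depend on $\omega$ and have the same measurements are equal.
\end{corollary}

These two statements are counterparts of \cite[Theorem 1.2 and Corollary 1.3(1)]{LUY}, without the symmetry assumptions made there. The weights in \eqref{def K} differ from those in \cite{LUY}; see Remark~\ref{rem:weights}. All references to numbered statements of \cite{LUY} are to the arXiv version.

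\subsection{Outline.}
Section~\ref{sec:prelim} solves the forward problem, and Section~\ref{sec:recovery} proves Theorem~\ref{main thm}. These two sections use no outside result beyond the contraction mapping principle. Section~\ref{sec:formula}, which is not needed for Theorem~\ref{main thm}, proves Theorem~\ref{thm:formula} and Corollary~\ref{coro}.

\section{Preliminaries}\label{sec:prelim}

We work with bounded Borel functions on $X$ and the supremum norm $\|\cdot\|$. As in \cite{LUY}, problem \eqref{bvp} is understood in integrated form along characteristics. For $g=g(v)$ it reads
\begin{equation}\label{mild}
F=g+T(F,F),\qquad T(F,G)(x,v):=\int_0^{\tau(x,v)}Q(F,G)(x-sv,v)\,ds .
\end{equation}
On $\Gamma_+$ this formula gives the limit of $F$ along the characteristic, that is, $\A(g)$. We set $T(F,G)(x,0)=0$. This convention does not affect the equation at $v\neq0$, because $u,u',v'$ are then nonzero for almost every $(u,\omega)$.

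Since $\tau$ is Borel, so is $T(F,G)$. The map $T$ is bilinear, and \eqref{admissible} gives $\|T(F,G)\|\leq2M\|F\|\|G\|$. Writing $T(F,F)-T(G,G)=T(F-G,F)+T(G,F-G)$, we obtain
\begin{equation}\label{lipschitz}
\|T(F,F)-T(G,G)\|\leq2M(\|F\|+\|G\|)\|F-G\|.
\end{equation}

\begin{lemma}[Well-posedness]\label{lemma:wellposed}
If $\|g\|\leq1/(16M)$, then \eqref{mild} has exactly one solution with $\|F\|\leq1/(8M)$, and
\begin{equation}\label{expansion}
\|F-g-T(g,g)\|\leq48M^2\|g\|^3 .
\end{equation}
\end{lemma}

\begin{proof}
On the ball $\|F\|\leq1/(8M)$ we have $\|T(F,F)\|\leq\|F\|/4$. So $F\mapsto g+T(F,F)$ maps this ball into itself, with Lipschitz constant at most $1/2$ by \eqref{lipschitz}. Its unique fixed point satisfies $\|F\|\leq\|g\|+\|F\|/4$. Hence $\|F\|\leq2\|g\|$ and $\|F-g\|=\|T(F,F)\|\leq8M\|g\|^2$. Now \eqref{lipschitz} with $G=g$ gives \eqref{expansion}.
\end{proof}

\section{Determination of the collision kernel}\label{sec:recovery}

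\subsection{The leading term of the boundary map}

\begin{lemma}\label{lemma:gain}
Let $(x,v)\in\Gamma_+$, and let $\phi$ be a bounded continuous function on $\R^n$ with $\phi(v)=0$. Then
\begin{equation}\label{gain}
\lim_{\eps\downarrow0}\frac{\A(\eps\phi)(x,v)}{\eps^2\,\tau(x,v)}=\int_{\R^n}\int_{\Sph}B(v,u,\omega)\,\phi(u')\phi(v')\,d\omega\,du .
\end{equation}
\end{lemma}

\begin{proof}
Since $Q(\phi,\phi)$ does not depend on $x$, estimate \eqref{expansion} with $g=\eps\phi$ gives
\[
\A(\eps\phi)(x,v)=\eps\phi(v)+\eps^2\tau(x,v)\,Q(\phi,\phi)(v)+O(\eps^3).
\]
The first term on the right and the loss term of $Q(\phi,\phi)(v)$ vanish because $\phi(v)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main thm}}

\begin{proof}
Fix $v\neq0$, and let $x$ maximize $x\cdot v$ over $\overline\Omega$. Then $\nu(x)=v/|v|$, so $(x,v)\in\Gamma_+$. Apply Lemma~\ref{lemma:gain} to both kernels with
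\[
\phi(w)=\min\{1,|w-v|\}.
\]
The measurements agree, so
\[
\int_{\R^n}\int_{\Sph}(B_1-B_2)(v,u,\omega)\,\phi(u')\phi(v')\,d\omega\,du=0 .
\]
By \eqref{velocities}, $\phi(u')\phi(v')>0$ unless $u-v$ lies on the line $\R\omega$ or in the hyperplane $\omega^\perp$. For each $\omega$ these are null sets, since $n\geq2$. As $B_1-B_2\geq0$, it follows that $B_1(v,\cdot,\cdot)=B_2(v,\cdot,\cdot)$ almost everywhere. This holds for every $v\neq0$, and the kernels are continuous, so $B_1=B_2$ everywhere.
\end{proof}

\begin{remark}
The proof in \cite{LUY} pairs the constant $1$ with $e^{|w-v|^2}$. The latter is unbounded, so no nonzero multiple of it is a small datum, but it can be replaced by $G(w)=e^{-|w-v|^2}$. Since $Q(1,1)=Q(G,G)=0$, we have
\[
Q(1,G)+Q(G,1)=-Q(1-G,1-G).
\]
Thus the factorization found in \cite{LUY} corresponds to the case $\phi=1-G$ of Lemma~\ref{lemma:gain}. The only relevant property of this function is that it vanishes at $v$ and is positive elsewhere.
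\end{remark}

\section{A reconstruction formula}\label{sec:formula}

We now concentrate $\phi$ in \eqref{gain} near two velocities.

\subsection{Preliminaries}
The next lemma is the classical Carleman representation \cite{Carleman}, combined with the usual symmetrization in $u'$ and $v'$; see \cite{Villani}. We include the proof.

\begin{lemma}\label{lemma:carleman}
Let $B$ be admissible and $v\neq0$. If $f$ is a bounded Borel function on $\R^n\times\R^n$ with $f(y,z)=f(z,y)$, then
\begin{equation}\label{carleman}
\int_{\R^n}\int_{\Sph}B(v,u,\omega)f(v'-v,u'-v)\,d\omega\,du=\frac12\int_\Sigma K_B(v,y,z)f(y,z)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\omega$, write $u=v+r\omega+z$ with $r\in\R$ and $z\in\omega^\perp$. Then $du=dr\,dz$, $v'-v=r\omega$ and $u'-v=z$. Each $y\neq0$ equals $r\omega$ for the two pairs $(r,\omega)=\pm(|y|,\hat y)$, and $dr\,d\omega=|y|^{1-n}dy$. So the left side of \eqref{carleman} equals
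\begin{equation}\label{half}
\int_\Sigma|y|^{2-n}\sum_\pm B(v,v+y+z,\pm\hat y)\,f(y,z)\,d\mu .
\end{equation}
The same computation with $|B|$ shows that this integral converges absolutely.

For $y\neq0$, the set $\{z:|y\cdot z|<t\}$ is a slab of thickness $2t/|y|$ around $y^\perp$. Hence, for continuous $h$ with compact support in $(\R^n\setminus\{0\})^2$,
\[
\int_\Sigma h\,d\mu=\lim_{t\downarrow0}\frac1{2t}\iint_{|y\cdot z|<t}h(y,z)\,dy\,dz .
\]
Therefore the Radon measure $\mu$ is invariant under $(y,z)\mapsto(z,y)$. Averaging \eqref{half} with its image under this exchange gives \eqref{carleman}.
\end{proof}

\subsection{Recovery of the symmetrized kernel}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $0<\delta<\min\{|p|,|q|\}$ and $f_\delta(y,z)=\phi_\delta(v+y)\phi_\delta(v+z)$. Then $\phi_\delta(v)=0$ and $m_\delta<\infty$. Also $m_\delta>0$, because $y^\perp$ meets the ball $\{|z-q|<\delta\}$ for all $y$ close to $p$. By Lemmas~\ref{lemma:gain} and~\ref{lemma:carleman}, the inner limit in \eqref{formula} equals
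\[
\frac1{m_\delta}\int_\Sigma K_B(v,y,z)f_\delta(y,z)\,d\mu ,
\]
the average of $K_B(v,\cdot,\cdot)$ against a probability measure on $\Sigma$. Two vectors close to $p$ cannot be orthogonal, nor can two vectors close to $q$. So the support of this measure shrinks to $\{(p,q),(q,p)\}$ as $\delta\downarrow0$. Since $K_B$ is continuous and $K_B(v,p,q)=K_B(v,q,p)$, formula \eqref{formula} follows.

Every $v\neq0$ occurs in some pair $(x,v)\in\Gamma_+$. Thus equal measurements give $K_{B_1}=K_{B_2}$ for $v\neq0$, and for $v=0$ by continuity. Conversely, apply \eqref{carleman} to
\[
f(y,z)=F(x,v+y)F(x,v+z)-F(x,v)F(x,v+y+z).
\]
Since $u=v+(v'-v)+(u'-v)$, the left side is $Q(F,F)(x,v)$. So two kernels with the same $K_B$ define the same equation, and hence the same boundary map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
If $B$ does not depend on $\omega$, then
\[
K_B(v,p,q)=2\big(|p|^{2-n}+|q|^{2-n}\big)B(v,v+p+q).
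\]
Every $u\neq v$ can be written as $v+p+q$ with $(p,q)\in\Sigma$. So Theorem~\ref{thm:formula} determines $B(v,u)$ for $u\neq v$, and continuity does the rest.
\end{proof}

\begin{remark}\label{rem:weights}
Monotonicity cannot be dropped from Theorem~\ref{main thm}. Let $h(v,u)=h(u,v)$ be continuous, not identically zero, and compactly supported in $(\R^n\setminus\{0\})^2$. Set
\[
B_*(v,u,\omega)=h(v,u)\,|v'-v|^{n-2}\big(|v'-v|^2-|u'-v|^2\big).
\]
This kernel is admissible, symmetric in $(v,u)$ and even in $\omega$, and $K_{B_*}=0$. Hence $|B_*|$ and $|B_*|+B_*$ are distinct nonnegative kernels with the same measurements.

The example also tests the weights in \eqref{def K}. In \cite[Theorem 1.2]{LUY}, a formal computation with Dirac masses leads to the combination $|p|^{-2}B(v,u,\hat p)+|q|^{-2}B(v,u,\hat q)$, where $u=v+p+q$. For $B_*$ this equals
\[
h(v,u)\big(|p|^2-|q|^2\big)\big(|p|^{n-4}-|q|^{n-4}\big),
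\]
although $B_*$ has the same boundary map as the zero kernel. So for $n\neq4$ that combination is not determined by $\A$, and the exponent $-2$ should be replaced by $2-n$.
\end{remark}

\end{document}
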